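# A short proof of Deprez's theorem on equivalence relations and II₁ factors with prescribed fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deprez gave an explicit construction that turns the centralizer of an ergodic action into the outer automorphism group of an equivalence relation, and the modules of that centralizer into the fundamental group of a II₁ factor. We give a shorter proof. The malleable deformation of amalgamated free products is replaced by an elementary irreducibility argument for one bimodule. The explicit examples come from an HNN extension of $\mathbb Z^4\rtimes \mathrm{GL}_4\mathbb Z$, whose required properties follow from a few matrix computations.

## Introduction

The fundamental group $\mathcal F(M)\subset\mathbb R_+^*$ and the outer automorphism group $\operatorname{Out}(M)$ are basic invariants of a II₁ factor, and both have analogues for equivalence relations. Popa found the first factor with trivial fundamental group [Po1]. Popa and Vaes used a Baire category argument to obtain uncountable fundamental groups other than $\mathbb R_+^*$ [PV2]. Deprez [De] made their construction explicit and extended it to centralizers of arbitrary ergodic measure preserving actions.

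Later work concerns mostly outer automorphism groups. The realization of centralizers of probability measure preserving (p.m.p.) actions as $\operatorname{Out}(M)$ received a more direct proof in [PV4, Proposition 8.5]. Vaes deduced that all second countable locally compact groups occur [Va2], and Novac and Vaes treated type III₁ factors [NV].

Here we reprove the two main criteria of [De], its Theorems A and C, and the realization results that follow from them, its Theorems B and D. We do not treat the further variants in Theorems E, F and 4.1 of that paper.

The hardest step in [De] is to show that automorphisms preserve the Cartan subalgebra. It relies on three results:

1. a commutation argument that bounds the word length on a second Cartan subalgebra [PV3, Lemma 5.7];
2. the theorem of Ioana, Peterson and Popa that moves a subalgebra of bounded length, with its normalizer, into one side of an amalgam ([IPP, Theorem 4.3], [PV3, Theorem 5.4]);
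3. the intertwining results of [HPV], which descend from there to the original Cartan subalgebra.

The second result requires a malleable deformation of a larger amalgamated free product. Such deformations also underlie the version for trees in [FV] and the stronger uniqueness theorems in [Io, Va1]. We replace both (2) and (3) by Lemma 3.2, which passes directly from bounded length to unitary conjugacy. We keep the idea of (1) and prove what we need of it in full. The argument takes place in the semifinite crossed product itself.

The second simplification is in the example. The one in [De, Section 7] uses the automorphisms of a linear group over $\mathbb F_2[X]$, a family of cubic field extensions and a classification of conjugations of generalized Bernoulli actions. Ours needs none of these. Finally, in the equivalence relation case we start as in [De], but an observation about fixed point sets replaces the analysis of local automorphisms.

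From deformation/rigidity theory we quote only Popa's conjugacy criterion for Cartan subalgebras and, for the example, his cocycle superrigidity theorem. Both are also used in [De].

## An overview of the construction

Let $\pi:\Gamma\to\Lambda$ be a surjective morphism of countable groups with kernel $K$. Let $\Gamma\curvearrowright(X,\mu)$ be free and p.m.p., and let $\Lambda\curvearrowright(Y,\nu)$ be non-singular and ergodic. Let $\Gamma$ act on $Z=X\times Y$ by $g(x,y)=(gx,\pi(g)y)$. Denote the orbit equivalence relation by $\mathcal R$, and put
$$A=L^\infty(Z),\qquad M=A\rtimes\Gamma .$$

We write $\mathrm C_{\rm ns}(\Lambda)$ for the group of non-singular automorphisms of $Y$ commuting with $\Lambda$, and $\mathrm C_{\rm mp}(\Lambda)$ for the measure preserving ones. If $\nu$ is invariant, every $\Delta\in \mathrm C_{\rm ns}(\Lambda)$ scales $\nu$ by a constant $\operatorname{mod}(\Delta)$.

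**Theorem A** ([De, Theorems A and 2.1]). *Assume the following.*

- **(A1)** *The action $K\curvearrowright X$ is weakly mixing and $\mathcal U_{\rm fin}$-cocycle superrigid.*
- **(A2)** *Every morphism $K\to\Lambda$ is trivial.*
- **(A3)** *The normalizer of $K$ in $\operatorname{Aut}_{\rm mp}(X,\mu)$ is $\Gamma$.*

*Then $\Delta\mapsto\mathrm{id}\times\Delta$ induces an isomorphism $\mathrm C_{\rm ns}(\Lambda)\cong\operatorname{Out}(\mathcal R)$. If $\nu$ is invariant and infinite, then for every $U\subset Z$ of finite positive measure,*
$$\mathcal F(\mathcal R|_U)=\operatorname{mod}\mathrm C_{\rm ns}(\Lambda),\qquad \operatorname{Out}(\mathcal R|_U)=\mathrm C_{\rm mp}(\Lambda).$$

For factors we need one more condition.

- **(B)** The group $\Gamma$ acts on a countable tree $\mathcal T$ with amenable edge stabilizers. A vertex $o$ is fixed by an infinite property (T) group $G\subset K$, and some finite subset of $\Gamma o$ has finite pointwise stabilizer.

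In [De] one has $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ with $\Gamma_1\ne\Sigma\ne\Gamma_2$, where $\Sigma$ is amenable, $G\subset\Gamma_1\cap K$, and some intersection $\bigcap_{k=1}^n g_k\Sigma g_k^{-1}$ is finite. This implies (B). Indeed, take the Bass–Serre tree, the vertex $o$ fixed by $\Gamma_1$, and the vertices $g_ko$ and $g_kho$ for some $h\in\Gamma_2\setminus\Sigma$.

**Theorem B** ([De, Theorems C and 5.1]). *Assume (A1)–(A3) and (B), and let $\nu$ be invariant. Then*
$$\operatorname{Out}(M)=\mathrm C_{\rm ns}(\Lambda)\ltimes \mathrm H^1(\Gamma\curvearrowright Z).$$
*If $K$ is perfect, then $\mathrm H^1(\Gamma\curvearrowright Z)=\mathrm H^1(\Lambda\curvearrowright Y)$. If $\nu$ is infinite and $p\in M$ is a nonzero finite projection, then*
$$\mathcal F(pMp)=\operatorname{mod}\mathrm C_{\rm ns}(\Lambda),\qquad \operatorname{Out}(pMp)=\mathrm C_{\rm mp}(\Lambda)\ltimes \mathrm H^1(\Gamma\curvearrowright Z).$$

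The introduction of [De] phrases (A3) in terms of $\Gamma\curvearrowright X$ and does not mention perfectness. We use the hypotheses under which the theorems are proved there. The case $Y=\Lambda$ shows that both are needed: the normalizer of $K$ modulo $K$ then embeds into $\operatorname{Out}(\mathcal R)$, and the characters of $K$ embed into $\mathrm H^1(\Gamma\curvearrowright Z)$.

Section 5 gives one explicit action satisfying all these hypotheses, with $\Lambda=\mathbb F_\infty\times\{\pm1\}$. This yields the realization theorem.

**Theorem C** ([De, Theorems B and D]). *Let $\mathcal G\subset\operatorname{Aut}_{\rm mp}(Y,\nu)$ be a closed ergodic subgroup, where $\nu$ is finite or infinite. The construction gives a II₁ equivalence relation $\mathcal R_{\mathcal G}$ and a separable II₁ factor $M_{\mathcal G}$ with*
$$\mathcal F(M_{\mathcal G})=\mathcal F(\mathcal R_{\mathcal G})=\operatorname{mod}\mathrm C_{\rm ns}(\mathcal G),\qquad \operatorname{Out}(\mathcal R_{\mathcal G})=\mathrm C_{\rm mp}(\mathcal G).$$

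## 1. Preliminaries and notations

Measure spaces are standard and σ-finite, and null sets are ignored. For a II$_\infty$ factor $M$ and a nonzero finite projection $p$, the morphism $\operatorname{mod}:\operatorname{Out}(M)\to\mathbb R_+^*$ has kernel $\operatorname{Out}(pMp)$ and range $\mathcal F(pMp)$. The same holds for equivalence relations. So for Theorems A and B we only have to compute $\operatorname{Out}(\mathcal R)$ and $\operatorname{Out}(M)$.

### 1.1. Cocycle superrigidity

A $\mathcal U_{\rm fin}$ group is a closed subgroup of the unitary group of a separable finite von Neumann algebra. It has a separable bi-invariant metric $d$. Examples are countable groups and the groups $L^0(Y,\Gamma)$ and $L^0(Y,S^1)$ of measurable maps. An action is *$\mathcal U_{\rm fin}$-cocycle superrigid* if every 1-cocycle into such a group is cohomologous to a morphism.

**Lemma 1.1** (standard). *Let $K\curvearrowright X$ be weakly mixing, and let $\theta,\theta':K\to\mathcal L$ be morphisms to a $\mathcal U_{\rm fin}$ group. A measurable map $\varphi:X\to\mathcal L$ with $\varphi(kx)=\theta(k)\varphi(x)\theta'(k)^{-1}$ is constant.*

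*Proof.* The function $d(\varphi(x),\varphi(x'))$ on $X\times X$ is invariant, hence constant. By separability it is zero. ∎

**Theorem 1.2** (Popa [Po3, Theorem 0.1]). *If a property (T) group acts on a countable set $J$ with infinite orbits, then its weakly mixing action on $[0,1]^J$ is $\mathcal U_{\rm fin}$-cocycle superrigid.*

The same then holds for $X=(X_0,\mu_0)^J$ with any base space. Indeed, untwist a cocycle of $X$ on $X\times[0,1]^J\cong[0,1]^J$ by a map $\varphi$. By Lemma 1.1, $\varphi(x,t)\varphi(x,t')^{-1}$ is a constant $c$. Using three variables $t,t',t''$ gives $c^2=c$, so $\varphi$ depends only on $x$.

### 1.2. Fourier coefficients and bimodules

Suppose that $\nu$ is invariant, so that $M$ has a trace $\operatorname{Tr}$. For $x\in L^2(M)=\bigoplus_g L^2(A)u_g$, let $x_g$ be the component in $L^2(A)u_g$. Put $x_S=\sum_{g\in S}x_g$ and $\operatorname{supp}x=\{g\mid x_g\neq0\}$. The support of a product lies in the product of the supports.

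A unitary representation $\sigma$ of $\Gamma$ on $H$ defines an $M$-$M$ bimodule $\mathcal H_\sigma=L^2(M)\otimes H$ by
$$au_g\,(x\otimes\xi)\,y=au_gxy\otimes\sigma(g)\xi .$$
For a finite projection $p\in A$ and a unitary $w\in pMp$, we have
$$w(p\otimes\xi)=\sum_g w_g\otimes\sigma(g)\xi,\qquad \langle w(p\otimes\xi)w^*,p\otimes\xi\rangle=\sum_g\|w_g\|_2^2\,\langle\sigma(g)\xi,\xi\rangle. \tag{1}$$

If $\sigma$ is weakly contained in the regular representation, then $\mathcal H_\sigma$ is weakly contained in $L^2(M)\otimes_AL^2(M)$. Since $A$ is abelian, it is then weakly contained in the coarse bimodule $L^2(M)\otimes L^2(M)$. See [PV3, Section 2.1]; the argument is the same for a semifinite trace.

**Theorem 1.3** (Popa [Po1, Theorem A.1], [Po2, Section 2]). *Let $A_0,B_0$ be Cartan subalgebras of a II₁ factor $N$. Suppose there are $y_1,\dots,y_n\in N$ and $c>0$ with $\sum_k\|E_{A_0}(by_k)\|_2^2\ge c$ for all $b\in\mathcal U(B_0)$. Then $A_0$ and $B_0$ are unitarily conjugate.*

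### 1.3. Word length on a tree

Let $\Gamma$ act on a tree with vertex set $V$ and base vertex $o$. Put $|g|=d(o,go)$ and $x^{\le L}=x_{\{|g|\le L\}}$. We recall two classical facts.

The first is the family of representations of [PS]. For $0<\rho<1$ and a vertex $i$ with geodesic $o=i_0,\dots,i_n=i$, put
$$\xi_i=\rho^n\delta_o+\sqrt{1-\rho^2}\,\sum_{k=1}^n\rho^{n-k}\delta_{i_k}\in\ell^2(V).$$
These vectors are total, and $\langle\xi_i,\xi_j\rangle=\rho^{d(i,j)}$. Hence $\sigma_\rho(g)\xi_i=\xi_{gi}$ defines a unitary representation. If $go=o$, then $\sigma_\rho(g)\delta_i=\delta_{gi}$.

The second is the bound (cf. [BP])
$$\|x^{\le L}\|\le(2L+1)\|x\|\qquad\text{for }x\in M\cap L^2(M). \tag{2}$$
To prove it, fix an end of the tree, attaching a ray if necessary. Let $i(k)$ be the $k$-th vertex on the ray from $i$ to this end. Then
$$1_{d(i,j)\le L}=\sum_{k+l\in\{L-1,L\}}1_{i(k)=j(l)} .$$
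Each of the $2L+1$ terms is a contractive Schur multiplier. Apply this to the matrix of $x$ on $\bigoplus_g L^2(A)u_g$, with $i=g^{-1}o$ and $j=h^{-1}o$ at the entry $(g,h)$.

## 2. The equivalence relation case

*Proof of Theorem A.* The action $\Gamma\curvearrowright Z$ is free and ergodic. Since $\Gamma$ acts freely on $X$, the morphism $\mathrm C_{\rm ns}(\Lambda)\to\operatorname{Out}(\mathcal R)$ is injective. We show that it is onto.

Call a measurable map $\Phi:Z\to Z$ *fibred* if preimages of null sets are null and
$$\Phi(x,y)=(\Phi_y(x),f(y)),\qquad \Phi_y(kx)=\theta_y(k)\Phi_y(x)\quad(k\in K),$$
for some morphisms $\theta_y:K\to K$. Elements of $\Gamma$ are fibred, and so are compositions of fibred maps.

*Step 1: for every $\Delta\in\operatorname{Aut}(\mathcal R)$ there is a fibred map $\Phi$ with $\Phi(z)\in\Gamma\Delta(z)$.*

Define $\omega$ by $\Delta(gz)=\omega(g,z)\Delta(z)$, and view its restriction to $K$ as a cocycle $K\times X\to L^0(Y,\Gamma)$. By (A1), there are $\varphi:Z\to\Gamma$ and morphisms $\theta_y:K\to\Gamma$ such that $\Phi(z)=\varphi(z)\Delta(z)$ satisfies $\Phi(kx,y)=\theta_y(k)\Phi(x,y)$. By (A2), $\theta_y(K)\subset K$. So the second coordinate of $\Phi$ is $K$-invariant and depends only on $y$. Preimages of null sets are null because $\Phi$ is piecewise of the form $g\Delta$.

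*Step 2: if $\Phi$ is fibred and $\Phi(z)\in\Gamma z$, its fixed point set has the form $X\times W$.*

Write $\Phi(z)=\gamma(z)z$. Freeness gives $\gamma(kx,y)=\theta_y(k)\gamma(x,y)k^{-1}$. By Lemma 1.1, $\gamma$ depends only on $y$. The fixed point set is $\{\gamma=1\}$.

*Step 3: in Step 1, $\Phi_y\in\Gamma$ for a non-null set of $y$.*

Let $\Psi$ be a fibred map associated with $\Delta^{-1}$. Both $\Psi\Phi$ and $\Phi\Psi$ move points within their orbits. Replacing $\Psi$ by some $g\Psi$, we may assume that $\operatorname{Fix}(\Psi\Phi)$ is non-null. By Step 2,
$$\operatorname{Fix}(\Psi\Phi)=X\times W,\qquad \operatorname{Fix}(\Phi\Psi)=X\times W'.$$
The maps $\Phi$ and $\Psi$ are mutually inverse between these two sets. So $f:W\to W'$ is a non-singular isomorphism. By uniqueness of disintegration, for almost every $y\in W$ the map $\Phi_y$ is a non-singular automorphism of $X$ with inverse $\Psi_{f(y)}$.

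Both of these maps conjugate $K$ into $K$, so $\Phi_y$ normalizes $K$. It preserves $\mu$ because $K$ is ergodic. Now (A3) gives $\Phi_y\in\Gamma$.

*Step 4: conclusion.*

Consider the set of $z=(x,y)$ for which the first coordinate of $\Delta(z)$ lies in $\Gamma x$. It is $\Gamma$-invariant and contains $X\times W$, so it is conull. Let $\widetilde\Delta(z)$ be the unique point of $\Gamma\Delta(z)$ with first coordinate $x$.

By uniqueness, $\widetilde\Delta$ commutes with $\Gamma$. Its second coordinate is therefore $K$-invariant, and $\widetilde\Delta=\mathrm{id}\times\Delta_0$ with $\Delta_0$ commuting with $\Lambda$. Preimages of null sets under $\widetilde\Delta$ are null, and the same construction for $\Delta^{-1}$ gives its inverse. Hence $\Delta_0\in \mathrm C_{\rm ns}(\Lambda)$, and $\widetilde\Delta\Delta^{-1}$ is inner. ∎

## 3. A preservation of Cartan result

**Theorem 3.1.** *Assume (B). Suppose that $\nu$ is invariant and that $\Gamma\curvearrowright Z$ is ergodic. For every $\psi\in\operatorname{Aut}(M)$, the Cartan subalgebra $B=\psi(A)$ is unitarily conjugate to $A$.*

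We first fix some notation. Choose $Y_0\subset Y$ of finite positive measure, with $Y_0=Y$ if $\nu$ is finite. The projection $p_0=1_{X\times Y_0}$ is $G$-invariant because $G\subset K$. Since $A$ is diffuse, we may compose $\psi$ with an inner automorphism so that $p=\psi(p_0)\in A$. We rescale the trace so that $\operatorname{Tr}(p)=1$. The group
$$\mathcal V=\{\psi(p_0u_g)\mid g\in G\}\subset\mathcal U(pMp)$$
normalizes $Bp$.

Note that $G$ has infinite orbits on $V\setminus\{o\}$. Indeed, the stabilizer in $G$ of such a vertex fixes an edge and is amenable, while $G$ is not amenable.

The following lemma is the main new point. It is a bimodule version of the classical proof that a representation generated by a unique spherical vector is irreducible.

**Lemma 3.2.** *One of the following holds.*

1. *$B$ is unitarily conjugate to $A$.*
2. *For all $L$ and $\varepsilon>0$ there is $b\in\mathcal U(Bp)$ with $\|b^{\le L}\|_2<\varepsilon$.*

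*Proof.* We work in $\mathcal H=L^2(M)\otimes\ell^2(V)$, the bimodule of $\sigma_{1/2}$.

*Step 1: every closed subbimodule $\mathcal K\subset\mathcal H$ either contains $L^2(M)\otimes\delta_o$ or is orthogonal to it.*

Let $q=1_{X\times Y'}$ with $0<\nu(Y')<\infty$. The vector $q\otimes\delta_o$ commutes with $A$ and with $u_g$ for $g\in G$. So does its projection $\eta=\sum_i\eta_i\otimes\delta_i$ onto $\mathcal K$. By freeness, $\eta_i\in L^2(A)$. The function $i\mapsto\|\eta_i\|_2$ is $G$-invariant and square summable, so it vanishes outside $o$.

Thus $\eta=a\otimes\delta_o$ with $a\in L^2(A)$, and $(q-a)\otimes\delta_o\perp\mathcal K$. For $c\in A$ and $g\in\Gamma$ we get
$$0=\langle cu_g\eta u_g^*,(q-a)\otimes\delta_o\rangle=2^{-|g|}\,\langle c\,(g\cdot a),\,q-a\rangle .$$
So $q-a$ vanishes on every translate of the set where $a\ne0$. By ergodicity, $a=0$ or $a=q$.

Hence each $q\otimes\delta_o$ lies in $\mathcal K$ or in $\mathcal K^\perp$. If one of them lies in $\mathcal K$, then so do those for all larger $q$, since they are not orthogonal to it. Letting $q\uparrow1$ and multiplying on the right by $M$ proves Step 1.

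From now on, let $\mathcal K$ be the closed span of the vectors $\eta y$, where $\eta\in\mathcal H$ is $B$-central and $y\in M$. If a unitary $u$ normalizes $B$, then $u\eta y=(u\eta u^*)uy$ and $u\eta u^*$ is $B$-central. As $B$ is regular, $\mathcal K$ is a subbimodule.

*Step 2: if $\mathcal K\perp L^2(M)\otimes\delta_o$, then the second alternative holds.*

The element of minimal norm in the closed convex hull of $\{b(p\otimes\delta_o)b^*\mid b\in\mathcal U(Bp)\}$ is $B$-central. It is therefore orthogonal to $p\otimes\delta_o$. By (1),
$$\inf_{b\in\mathcal U(Bp)}\sum_g2^{-|g|}\|b_g\|_2^2=0 .$$

*Step 3: if $L^2(M)\otimes\delta_o\subset\mathcal K$, then the first alternative holds.*

For finite $F\subset V$, let $Q_F$ be the projection onto $L^2(M)\otimes\ell^2(V\setminus F)$. It commutes with the right action. For a $B$-central vector $\eta$ and $b\in\mathcal U(Bp)$, we have
$$\|Q_F(b\eta y)\|=\|(Q_F\eta)by\|\le\|Q_F\eta\|\,\|y\| .$$
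Hence, for every $\zeta\in\mathcal K$, $\sup_b\|Q_F(b\zeta)\|\to0$ as $F\uparrow V$.

Multiplying $L^2(M)\otimes\delta_o$ on the left by the $u_g$ shows that $p\otimes\xi_i\in\mathcal K$ for all $i\in\Gamma o$. Since $\langle\xi_j,\delta_j\rangle^2\ge3/4$ for every $j$, formula (1) gives
$$\tfrac34\sum_{g:\ gi\notin F}\|b_g\|_2^2\le\|Q_F(b(p\otimes\xi_i))\|^2 .$$

Take $i_1,\dots,i_n\in\Gamma o$ with finite common stabilizer. The set $S=\{g\mid gi_1,\dots,gi_n\in F\}$ is finite. For $F$ large enough, the last inequality gives $\|b_S\|_2^2\ge1/2$ for all $b\in\mathcal U(Bp)$. Since $\|b_g\|_2=\|E_{Ap}(b\,pu_g^*p)\|_2$, Theorem 1.3 provides a unitary $w\in pMp$ with $wBpw^*=Ap$.

If $\nu$ is finite, then $p=1$ and we are done. Otherwise, ergodicity gives partial isometries $r_k$ normalizing $A$, with initial projection $p$ and with final projections that partition $1$. Take $s_k$ in the same way for $B$. The unitary $\sum_k r_kws_k^*$ conjugates $B$ onto $A$. ∎

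We use the group $\mathcal V$ to exclude the second alternative.

**Lemma 3.3.**

1. *$\sup_{v\in\mathcal V}\|v-v^{\le L}\|_2\to0$ as $L\to\infty$.*
2. *If $F,F'$ are finite sets of edges and $S=\{g\mid gF'\cap F\neq\emptyset\}$, then $\inf_{v\in\mathcal V}\|v_S\|_2=0$.*

*Proof.* By (1), the functions $v\mapsto\sum_g\rho^{|g|}\|v_g\|_2^2$ are positive definite on $\mathcal V\cong G$. They tend to $1$ pointwise as $\rho\to1$, hence uniformly by property (T). This proves the first statement.

For the second, we may enlarge the sets so that $F=F'$. Let $\sigma$ be the permutation representation on the edges, and let $\xi=1_F$. Suppose the infimum is positive. By (1), $\langle v(p\otimes\xi)v^*,p\otimes\xi\rangle$ is bounded below by a positive constant. The convex hull argument gives a nonzero $\mathcal V$-central vector in $p\mathcal H_\sigma p$.

Edge stabilizers are amenable, so $\mathcal H_\sigma$ is weakly contained in the coarse bimodule. The conjugation representation of $\mathcal V$ on $pL^2(M)\otimes L^2(M)p$ is a multiple of the regular representation. It follows that $G$ is amenable, a contradiction. ∎

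*Proof of Theorem 3.1.* The following commutation argument is due to Popa and Vaes [PV3, Lemma 5.7], after [IPP]. We carry it out on the tree.

Suppose that the second alternative of Lemma 3.2 holds. Taking finite Fourier sums, we obtain:

> $(*)$ For all $L$ and $\delta>0$ there are $b\in\mathcal U(Bp)$ and $b'\in M\cap L^2(M)$ such that $\|b-b'\|_2<\delta$ and $b'$ has finite support in $\{|g|>L\}$.

We choose $b,c\in\mathcal U(Bp)$ and then $v\in\mathcal V$, and contradict the commutation relation
$$w:=(bv)\,c\,v^*=v\,c\,(v^*b).$$
Put $\varepsilon=1/10$. All constants below are independent of $v$.

*Step 1: the left factors.* By Lemma 3.3, choose $L$ with $\|v-v^{\le L}\|_2<\varepsilon$ for all $v$. Apply $(*)$ with $2L$ and $\varepsilon/(2L+1)$ to get $b,b'$. Put
$$r_1=b'v^{\le L},\qquad r_2=v^{\le L}.$$
By (2), $\|bv-r_1\|_2<2\varepsilon$ and $\|v-r_2\|_2<\varepsilon$. There are constants $C,R$ such that $\|r_k\|\le C$ and such that $b',r_1,r_2$ are supported in $\{|g|\le R\}$.

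Let $F$ be the finite set of edges on the geodesics $[o,go]$ with $g\in\operatorname{supp}b'$. Then
$$\text{for } g_k\in\operatorname{supp}r_k,\text{ every path from }g_1o\text{ to }g_2o\text{ uses an edge of }F. \tag{3}$$
Indeed, $g_2o$ is within distance $L$ of $o$, and $g_1o$ is within distance $L$ of some $go$ with $g\in\operatorname{supp}b'$. Since $|g|>2L$, the $(L+1)$-st edge of $[o,go]$ separates them.

*Step 2: the right and middle factors.* The first statement of Lemma 3.3 also holds for the elements $v^*b$, as one sees by approximating $b$ by a finite Fourier sum. So there is $L'$ such that
$$s_1=(v^*)^{\le L'},\qquad s_2=(v^*b)^{\le L'}$$
are within $\varepsilon/C$ of $v^*$ and $v^*b$ in $\|\cdot\|_2$, for all $v$. Apply $(*)$ with $L'+2R$ and $\varepsilon/(C(2L'+1))$ to get $c,c'$. Replacing first the left, then the right and then the middle factor of $w$, and using (2), we find
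$$\|w-r_kc's_k\|_2<4\varepsilon\qquad(k=1,2).$$

*Step 3: the choice of $v$.* Let $F'$ be the set of edges on the geodesics $[o,ho]$ with $h\in\operatorname{supp}c'$, and put $S=\{g\mid gF'\cap F\ne\emptyset\}$. We have
$$\|(r_1)_S\|_2\le\|b'\|\sum_{g\in\operatorname{supp}b'}\|v_{g^{-1}S}\|_2,\qquad \|(r_2)_S\|_2\le\|v_S\|_2 .$$
The union of $S$ and these finitely many translates is again of the form in Lemma 3.3. Moreover $\|c's_k\|\le(2L'+1)\|c'\|$. So we can choose $v$ such that
$$w_k=(r_k)_{\Gamma\setminus S}\,c's_k\quad\text{satisfies}\quad\|w-w_k\|_2<5\varepsilon=\tfrac12\qquad(k=1,2).$$

*Step 4: $w_1$ and $w_2$ have disjoint supports.* Otherwise some $g\in\Gamma$ equals $g_kh_kl_k$ for both $k=1,2$, with $g_k\in\operatorname{supp}r_k\setminus S$, $h_k\in\operatorname{supp}c'$ and $|l_k|\le L'$.

The geodesic from $g_ko$ to $g_kh_ko$ avoids $F$ because $g_k\notin S$. The geodesic from $g_kh_ko$ to $go$ stays at distance at least $|h_k|-R-L'>R$ from $o$, so it also avoids $F$. Joining these four geodesics contradicts (3).

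It follows that $1=\|w\|_2^2\le\|w-w_1\|_2^2+\|w-w_2\|_2^2<1/2$, which is absurd. So the first alternative of Lemma 3.2 holds. ∎

## 4. The II₁ factor case

*Proof of Theorem B.* By Theorem 3.1, every class in $\operatorname{Out}(M)$ has a representative preserving $A$. The classical description of such automorphisms [FM] gives an exact sequence
$$1\to \mathrm H^1(\Gamma\curvearrowright Z)\to\operatorname{Out}(M)\to\operatorname{Out}(\mathcal R)\to1 .$$
By Theorem A, the quotient is $\mathrm C_{\rm ns}(\Lambda)$. The automorphisms $au_g\mapsto(a\circ(\mathrm{id}\times\Delta)^{-1})u_g$ split the sequence. Cocycles act by trace preserving automorphisms, which gives the statements about $pMp$.

Now let $K$ be perfect, and let $\omega:\Gamma\times Z\to S^1$ be a cocycle. By (A1), its restriction to $K$ is cohomologous to a morphism $K\to L^0(Y,S^1)$, which is trivial. So we may assume that $\omega=1$ on $K\times Z$. For $k\in K$ we then have
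$$\omega(g,kz)=\omega(gk,z)=\omega((gkg^{-1})g,z)=\omega(g,z).$$
Hence $\omega(g,x,y)$ depends only on $(\pi(g),y)$. A function implementing a cohomology between two such cocycles is $K$-invariant, so it also depends only on $y$. Thus $\mathrm H^1(\Gamma\curvearrowright Z)=\mathrm H^1(\Lambda\curvearrowright Y)$. ∎

## 5. An explicit example

We arrange that every automorphism of $K$ comes from $\Gamma$. Condition (A3) then reduces to a simple centralizer computation. Prescribing automorphisms by a graph of rigid groups is a known device in group theory, see [Ma]. The use of a Bernoulli base with unequal weights comes from [PV1, De].

**Construction 5.1.** Let $\Gamma_0=\mathbb Z^4\rtimes\mathrm{GL}_4\mathbb Z$ and $G=\mathbb Z^4\rtimes\mathrm{SL}_4\mathbb Z$. The group $G$ is perfect and has property (T), see [BHV]. Let $P\subset\mathrm{GL}_4\mathbb Z$ be the upper triangular subgroup, and let $e_1$ be the first basis vector. For an odd prime $p$, put
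$$\Sigma_p=p\mathbb Ze_1\rtimes P .$$
List the odd primes as $p_1,q_1,p_2,q_2,\dots$ and form the multiple HNN extension
$$\Gamma=\big\langle\,\Gamma_0,\ t_1,t_2,\dots\ \big|\ t_n(p_nu,h)t_n^{-1}=(q_nu,h)\ \text{ for }u\in\mathbb Ze_1,\ h\in P\,\big\rangle .$$
Define $\pi:\Gamma\to\Lambda=\mathbb F_\infty\times\{\pm1\}$ by sending $t_n$ to the $n$-th free generator and $(u,h)$ to $\det h$. Finally, let $J=\Gamma/\mathrm{GL}_4\mathbb Z$ and $X=\{0,1\}^J$, with weights $1/3$ and $2/3$ on the base.

Let $\mathcal T$ be the Bass–Serre tree, with $V=\Gamma/\Gamma_0$ and $o=\Gamma_0$. The edges at $o$ are indexed by $\bigsqcup_p\Gamma_0/\Sigma_p$, and their stabilizers are the groups $g\Sigma_pg^{-1}$. Write $K_i$ and $K_e$ for the stabilizers in $K$ of a vertex $i$ and an edge $e$.

The $K_i$ are the conjugates of $G$. They generate $K$, because the presentation of $\Gamma$ modulo $G$ is a presentation of $\Lambda$. The $K_e$ are mutually isomorphic polycyclic groups.

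**Lemma 5.2.**

1. *Every automorphism of $G$ is conjugation by an element of $\Gamma_0$.*
2. *If $g\in\Gamma_0$ and $g(\Sigma_p\cap G)g^{-1}\subset\Sigma_q$, then $p=q$ and $g\in\Sigma_p$.*
3. *The centralizer of $\Sigma_p\cap G$ in $\Gamma_0$ is trivial.*

*Proof.* Abelian normal subgroups of $\mathrm{SL}_4\mathbb Z$ lie in $\{\pm1\}$, and every $(u,-1)$ has order two. So $\mathbb Z^4$ is the largest torsion-free abelian normal subgroup of $G$. Up to conjugation by $\mathrm{GL}_4\mathbb Z$, an automorphism is therefore the identity on $\mathbb Z^4$. It then maps $(0,h)$ to some $(c(h),h)$.

As $-1$ is central in $\mathrm{SL}_4\mathbb Z$, we get $2c(h)=(1-h)c(-1)$. So $c(-1)$ is $\mathrm{SL}_4\mathbb Z$-invariant modulo $2$, which forces $c(-1)=2u$ with $u\in\mathbb Z^4$. The automorphism is conjugation by $(u,1)$.

For the second statement, write $g=(u,h)$. The standard flag is the only full flag preserved by $P\cap\mathrm{SL}_4\mathbb Z$, so $h\in P$. Conjugating $(pe_1,1)$ gives $q\mid p$, so $p=q$. Conjugating $(0,-1)$ gives $2u\in p\mathbb Ze_1$, so $u\in p\mathbb Ze_1$.

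If $(u,h)$ centralizes $\Sigma_p\cap G$, then $u=0$ by the last computation. Commuting with the diagonal and the upper elementary matrices forces $h$ to be scalar. Since $he_1=e_1$, we get $h=1$. ∎

**Lemma 5.3.** *Every automorphism $\theta$ of $K$ is conjugation by an element of $\Gamma$.*

*Proof.* A property (T) group acting on $\mathcal T$ fixes a vertex [BHV, Section 2.3], and no $K_i$ fixes an edge. So the $K_i$ are distinct and are exactly the maximal property (T) subgroups of $K$. Hence $\theta(K_i)=K_{\alpha(i)}$ for a permutation $\alpha$ of $V$.

By Lemma 5.2(2), $K_e\not\subset K_f$ whenever $e\neq f$ have a common vertex. If $e$ is the first edge of $[i,j]$, then $K_i\cap K_j\subset K_e$, with equality exactly when $d(i,j)=1$. So $j$ is adjacent to $i$ if and only if $K_i\cap K_j$ is maximal among the groups $K_i\cap K_{j'}$, $j'\ne i$. Thus $\alpha$ is an automorphism of $\mathcal T$.

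Conjugating by $\Gamma$ and using Lemma 5.2(1), we may assume that $\theta$ is the identity on $K_o$. Suppose that $\theta$ is the identity on $K_i$, and let $e$ join $i$ to $j$. Then $\alpha(i)=i$ and $K_{\alpha(e)}=K_e$, so $\alpha(j)=j$. Now $\theta|_{K_j}$ is an automorphism of $K_j$ fixing $K_e$ pointwise. It is the identity by Lemma 5.2(1) and (3). By induction, $\theta$ is the identity on every $K_i$, and hence on $K$. ∎

**Proposition 5.4.** *The action $\Gamma\curvearrowright X$ of Construction 5.1 is free and satisfies (A1)–(A3) and (B). The group $K$ is perfect.*

*Proof.* The group $K$ is generated by perfect groups, so it is perfect. No nontrivial subgroup of $\Lambda$ is perfect, so (A2) holds. If $h$ is the antidiagonal permutation matrix, then $\Sigma_3\cap h\Sigma_3h^{-1}$ is the finite group of diagonal matrices. Since $V=\Gamma o$, this proves (B).

The fibre $J_i$ of $J\to V$ over $i$ is a copy of $\mathbb Z^4$, on which the stabilizer of $i$ acts as the affine group. An element $g\ne1$ either moves all of $J_o$ or acts on it by a nontrivial affine map. In both cases it moves infinitely many points, so $\Gamma\curvearrowright X$ is free.

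*Step 1: every $K_e$ has infinite orbits on $J$.*

Suppose a finite index subgroup $S\subset K_e$ fixes a point of $J_i$. Then $S$ fixes an edge $f$ at $i$. The groups $S$ and $K_f$ have the same Hirsch length, so $S$ has finite index in $K_f$. Hence $S$ contains a nontrivial translation of $J_i$, a contradiction. In particular, all the $K_e$, and so $K$, act weakly mixingly on $X$.

*Step 2: cocycle superrigidity.*

We glue cocycles along the edge groups, as in [De]. Let $\omega$ be a cocycle of $K\curvearrowright X$ into a $\mathcal U_{\rm fin}$ group. By Theorem 1.2, we may assume that $\omega$ is independent of $x$ on $K_o$.

Suppose it is independent of $x$ on $K_i$, and let $e$ join $i$ to $j$. On $K_j$ we can write $\omega(g,x)=\varphi(gx)^{-1}\theta(g)\varphi(x)$, again by Theorem 1.2. Lemma 1.1 applied to $K_e$ shows that $\varphi$ is constant. By induction, $\omega$ is independent of $x$ on every $K_j$, hence on $K$. This proves (A1).

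*Step 3: the normalizer.*

Let $\Delta\in\operatorname{Aut}_{\rm mp}(X,\mu)$ normalize $K$. By Lemma 5.3, we may multiply $\Delta$ by an element of $\Gamma$ so that it commutes with $K$.

The stabilizer in $K$ of $m\in J_i$ is a copy of $\mathrm{SL}_4\mathbb Z$. It has infinite orbits on $J_i\setminus\{m\}$. It also has infinite orbits on $V\setminus\{i\}$, because edge stabilizers are amenable. So the functions on $X$ invariant under this stabilizer are exactly the functions of $x_m$. Hence $\Delta(x)_m$ is a function of $x_m$, and it equals $x_m$ because the weights are unequal. This holds for all $m$, so $\Delta=\mathrm{id}$. This proves (A3). ∎

## 6. Applications

*Proof of Theorem C.* We may assume that $\nu$ is infinite. Otherwise, replace $Y$ by $Y\times\mathbb N$, and $\mathcal G$ by the closed group generated by $\mathcal G$ and the transpositions of $\mathbb N$. This does not change the centralizer. Indeed, a transformation commuting with the transpositions preserves their supports, hence each set $Y\times\{n\}$, and it acts in the same way on all of these.

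Choose a morphism $\mathbb F_\infty\to\mathcal G$ with dense range, and let $\{\pm1\}$ act trivially. The resulting action of $\Lambda=\mathbb F_\infty\times\{\pm1\}$ on $Y$ is ergodic and has the same centralizer as $\mathcal G$. Take $\Gamma\curvearrowright X$ from Construction 5.1 and a set $U\subset X\times Y$ of finite positive measure. By Proposition 5.4 and Theorems A and B,
$$\mathcal R_{\mathcal G}=\mathcal R|_U\qquad\text{and}\qquad M_{\mathcal G}=1_UM1_U$$
have the required invariants. ∎

The two main consequences in [De] follow. First, let $\mathcal G$ be a second countable unimodular locally compact group acting on itself by left translations. Its centralizer consists of the right translations, so $\operatorname{Out}(\mathcal R_{\mathcal G})\cong\mathcal G$. Second, the $\mathbb Z$-actions of Aaronson and Nadkarni [Aa, AN] give explicit II₁ factors and equivalence relations whose fundamental group has any prescribed Hausdorff dimension in $[0,1]$.

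## References

[Aa] J. Aaronson, The intrinsic normalising constants of transformations preserving infinite measures. *J. Analyse Math.* 49 (1987).

[AN] J. Aaronson and M. Nadkarni, $L_\infty$ eigenvalues and $L_2$ spectra of non-singular transformations. *Proc. London Math. Soc.* 55 (1987).

[BHV] B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's property (T)*. Cambridge University Press, 2008.

[BP] M. Bożejko and M. Picardello, Weakly amenable groups and amalgamated products. *Proc. Amer. Math. Soc.* 117 (1993).

[De] S. Deprez, Explicit examples of equivalence relations and II₁ factors with prescribed fundamental group and outer automorphism group. arXiv:1010.3612.

[FM] J. Feldman and C. C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras II. *Trans. Amer. Math. Soc.* 234 (1977).

[FV] P. Fima and S. Vaes, HNN extensions and unique group measure space decomposition of II₁ factors. arXiv:1005.5002.

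[HPV] C. Houdayer, S. Popa and S. Vaes, A class of groups for which every action is W\*-superrigid. arXiv:1010.5077.

[Io] A. Ioana, Cartan subalgebras of amalgamated free product II₁ factors. *Ann. Sci. Éc. Norm. Supér.* 48 (2015).

[IPP] A. Ioana, J. Peterson and S. Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups. *Acta Math.* 200 (2008).

[Ma] T. Matumoto, Any group is represented by an outerautomorphism group. *Hiroshima Math. J.* 19 (1989).

[NV] S. Novac and S. Vaes, Outer automorphism groups of III₁ factors. arXiv:2612.03926.

[Po1] S. Popa, On a class of type II₁ factors with Betti numbers invariants. *Ann. of Math.* 163 (2006).

[Po2] S. Popa, Strong rigidity of II₁ factors arising from malleable actions of w-rigid groups I. *Invent. Math.* 165 (2006).

[Po3] S. Popa, Cocycle and orbit equivalence superrigidity for malleable actions of w-rigid groups. *Invent. Math.* 170 (2007).

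[PS] T. Pytlik and R. Szwarc, An analytic family of uniformly bounded representations of free groups. *Acta Math.* 157 (1986).

[PV1] S. Popa and S. Vaes, Strong rigidity of generalized Bernoulli actions and computations of their symmetry groups. *Adv. Math.* 217 (2008).

[PV2] S. Popa and S. Vaes, Actions of $\mathbb F_\infty$ whose II₁ factors and orbit equivalence relations have prescribed fundamental group. *J. Amer. Math. Soc.* 23 (2010).

[PV3] S. Popa and S. Vaes, Group measure space decomposition of II₁ factors and W\*-superrigidity. *Invent. Math.* 182 (2010).

[PV4] S. Popa and S. Vaes, W\*-rigidity paradigms for embeddings of II₁ factors. arXiv:2102.01664.

[Va1] S. Vaes, Normalizers inside amalgamated free product von Neumann algebras. *Publ. Res. Inst. Math. Sci.* 50 (2014).

[Va2] S. Vaes, Every locally compact group is the outer automorphism group of a II₁ factor. arXiv:2403.20299.
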